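\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bF{\mathbb{F}}
\newcommand\bG{\mathbb{G}}
\newcommand\bL{\mathbb{L}}
\newcommand\fA{\mathfrak{A}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fU{\mathfrak{U}}
\newcommand\fV{\mathfrak{V}}
\newcommand\fX{\mathfrak{X}}
\renewcommand\O{\mathscr{O}}
\newcommand\sE{\mathscr{E}}
\newcommand\sF{\mathscr{F}}
\newcommand\sI{\mathscr{I}}
\newcommand\sK{\mathscr{K}}
\newcommand\sY{\mathscr{Y}}
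\renewcommand\L{\Lambda}
\renewcommand\H{\mathrm{H}}
\newcommand\HH{\mathbf{H}}
\newcommand\DD{\mathrm{D}}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\pd{\partial}
\newcommand\bm{\mathbf{m}}
\newcommand\bn{\mathbf{n}}
\newcommand\ev{\mathrm{ev}}
\newcommand\ad{\mathrm{ad}}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator{\Symm}{Symm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\begin{abstract}
The derived moduli stack of polarised projective schemes is approximated by finitely presented stacks of graded algebras with weights in an interval $[p,q]$. We determine, in every characteristic and over $\Z$, exactly how large $q$ must be for the approximation to be correct through homological degree $n$. Once $p$ exceeds a regularity bound, the threshold is the same for all non-empty schemes other than a point. It is linear in $n$ in characteristic $0$, but grows like $\ell^{n/(2\ell-1)}$ in characteristic $\ell$. In particular, the approximations never stabilise, even for smooth varieties.
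\end{abstract}

\title{Truncating derived moduli stacks in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In \cite{cdm}, Pridham presented the derived moduli stack $\fM$ of polarised projective schemes by Maurer--Cartan equations. He used differential graded Lie algebras over $\Q$ (Propositions 3.33 and 3.34), and quasi-comonoids to reach other characteristics (\S 6.3). The unknown in these equations is the multiplication on $\bigoplus_w \Gamma(X,\O_X(w))$. Keeping only the weights $w\in[p,q]$ gives a finitely presented derived stack $\fA_{[p,q]}$, and $\fM$ is obtained from these stacks by a limit over $q$ followed by a colimit over $p$.

Much less is known about a single stage $\fA_{[p,q]}$. Ciocan-Fontanine and Kapranov showed in \cite{Hilb} that in characteristic $0$, each tangent cohomology group of the derived Hilbert scheme is computed correctly for $q\gg p\gg0$. The same statement for $\fM$ is deduced in \cite{cdm} Remark 3.35, with unspecified $p$ and $q$ depending on the degree. A similar tower for associative algebras appears in \cite{BN}. For derived Quot schemes, Borisov, Katzarkov and Sheshmani pointed out that the limit is not attained at a finite stage, and went on to study the limit itself (\cite{BKS1}, \cite{BKS2}). All these results on derived structures are in characteristic $0$.

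In this paper, we find the exact rate of convergence, working over $\Z$. Set
\[
Q_0(p,n):=p+(n+2)(2p-1),\qquad
Q_\ell(p,n):=\max_{0\le s\le n/(2\ell-1)}\ \ell^s\,Q_0\big(p,\,n-s(2\ell-1)\big)
\]
for $\ell$ prime, with $s$ ranging over integers. Take a quasi-compact open substack $\fU\subset\fM$, with Hilbert polynomial $h\ne0,1$, and fix one sufficiently large $p$. If the polarisations are globally generated, any $p\ge3$ bounding the regularity of the structure sheaves will do. Theorem \ref{main} then says, for $q>p$, that \emph{the morphism $\fU\to\fA_{[p,q]}$ is an open immersion on $n$-truncated simplicial rings if and only if $q\ge Q_\ell(p,n)$ for every residue characteristic $\ell$ of $\fU$.} Nothing is assumed about singularities, and the bound is sharp at each individual point of $\fU$.

Thus the underived stack embeds exactly when $q\ge5p-2$, whatever the characteristic. For the derived structure, linear bounds fail in every positive characteristic, because $Q_\ell(p,n)$ has order $\ell^{n/(2\ell-1)}$. The prime $2$ is the worst, so $Q_2(p,n)$ is the optimal bound over $\Z$ (Corollary \ref{integral}). Another consequence is that $\fU\to\fA_{[p,q]}$ is nowhere \'etale. This corrects the assertion about local complete intersections at the end of \cite{cdm} Remark 3.35.

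Section \ref{background} collects the facts we need about cotangent fibres. The essential outside input is the Andr\'e--Quillen homology of square-zero algebras, computed by Goerss \cite{Goerss} and by Arone and Brantner \cite{AB}. In Section \ref{stacksn}, we define the truncation morphism and express its effect on tangent spaces in terms of the ring $R=k\oplus\bigoplus_{w\ge p}\Gamma(X,\O_X(w))$.

Section \ref{hochsn} degenerates $R$ to a Koszul algebra. This yields linear bounds on the weights in its Hochschild homology (Proposition \ref{hochbound}), and classes attaining those bounds (Proposition \ref{base}). Neither result depends on the characteristic. In Section \ref{vansn}, we pass from Hochschild homology to the cotangent complex, and prove that $q\ge Q_\ell(p,n)$ is sufficient.

Necessity is proved in Section \ref{frobsn}. We apply a Frobenius-twisted cohomology operation repeatedly to the classes of Proposition \ref{base}. Each application multiplies the weight by $\ell$ and raises the degree by only $2\ell-1$. The resulting classes are non-zero because Hochschild homology has no room for the dual homotopy operation. Section \ref{mainsn} assembles the main theorem and its consequences.

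\tableofcontents

\section{Background on cotangent fibres}\label{background}

We work with simplicial commutative algebras up to weak equivalence, so tensor products, symmetric powers and divided powers are derived. Modules are regarded as chain complexes, with homology groups $\pi_i$. We write $M[n]$ for the $n$-fold suspension; beware that \cite{cdm} uses the opposite sign. A complex is $n$-connective if $\pi_i=0$ for $i<n$.

The word ``graded'' refers to an additional grading by \emph{weight}, with components $M\{w\}$. Morphisms and $\Ext$ groups preserve weights, and $[M,M']$ denotes homotopy classes of module morphisms.

\subsection{Two filtrations}

\begin{definition}
Given an augmented algebra $S$ over a graded ring $\L$, write $S_+$ for the augmentation ideal, and $\cot(S):=\bL^{S/\L}\ten_S\L$ for the cotangent fibre. The functor $\cot$ is left adjoint to the square-zero algebra functor $M\mapsto\L\oplus M$, and the unit gives a map $S_+\to\cot(S)$. For a connective module $M$, set
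\[
B(M):=\cot(\L\oplus M)=\bigoplus_{r\ge1}B_r(M),
\]
where $B_r$ is the part of polynomial degree $r$ in $M$.
\end{definition}

These functors commute with base change in $\L$. The next two lemmas are standard.

\begin{lemma}\label{barfil}
The complex $\cot(S)$ has a natural exhaustive increasing filtration with layers $B_r(S_+)$, $r\ge1$. The first step is $S_+\to\cot(S)$, and $B_2(S_+)=\Symm^2(S_+)[1]$ is attached to it by the multiplication.
\end{lemma}
\begin{proof}
The cotriple resolution expresses $\cot(S)$ as the realisation of $n\mapsto(\Symm^+)^nS_+$, where $\Symm^+=\bigoplus_{r>0}\Symm^r$. Filter this by polynomial degree in $S_+$. The only operator which can change that degree is the face using the multiplication of $S_+$. This face never raises the degree, and its leading term is the face for the zero multiplication.
\end{proof}

\begin{lemma}\label{cellfil}
Given a module map $M\to S_+$ with $M$ connective, put $S':=S\ten_{\Symm M}\L$. Then $\cot(S')\simeq\cone(M\to\cot(S))$, and $S'$ has an exhaustive increasing filtration with layers $S\ten_\L\Symm^r(M[1])$, $r\ge0$.
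\end{lemma}
\begin{proof}
The functor $\cot$ preserves pushouts. For the filtration, write $S'$ as $S\ten_{\Symm M}\Symm(\cone(\mathrm{id}_M))$, and filter by degree in the new generators.
\end{proof}

\subsection{Square-zero algebras}

Let $k$ be a field of characteristic $\ell\ge0$. Let $V$ be a complex over $k$ with zero differential and a basis in degrees $d_j\ge1$. Then $B(V)$ is multigraded by the number of occurrences of each basis vector. For a multidegree $\bm=(m_j)$, put
\[
d(\bm):=\sum_jm_j(d_j+1)-1.
\]
The following is due to Goerss \cite{Goerss} for $\ell=2$, and to Arone and Brantner \cite{AB} in general. It is stated in dual form in the introduction to \cite{BM}.

\begin{theorem}\label{ABthm}
For $\ell>0$, the space $\pi_*B(V)$ has a basis indexed by the following tuples $(i_1,\ldots,i_s,e,\omega)$, with $s\ge0$.
\begin{enumerate}
\item $\omega$ is a Lyndon word in the basis of $V$, of multidegree $\bn$, say.
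\item $e\in\{0,\epsilon\}$, where $\epsilon=1$ if $\ell\ne2$ and $d(\bn)$ is even, and $\epsilon=0$ otherwise.
\item Each $i_j$ is congruent to $0$ or $1$ modulo $2(\ell-1)$.
\item $1<i_j<\ell i_{j+1}$ for $j<s$, and $1<i_s\le(\ell-1)(1+e)d(\bn)+\epsilon$.
\end{enumerate}
Such a tuple has multidegree $\ell^s(1+e)\bn$ and degree $(1+e)d(\bn)+e+s+\sum_ji_j$.
\end{theorem}

\begin{corollary}\label{range}
If $\pi_iB(V)$ is non-zero in multidegree $\bn$, then either $i=d(\bn)$, or $\ell>0$ and $\bn=\ell^s\bm$ with
\[
s\ge1,\qquad d(\bm)\ge2,\qquad i\ge d(\bm)+s(2\ell-1).
\]
\end{corollary}
\begin{proof}
For $\ell=0$, the complex $B(V)[1]$ is the cofree conilpotent Lie coalgebra on $V[1]$, so $i=d(\bn)$. For $\ell>0$, let $\bm$ be $1+e$ times the multidegree of $\omega$. The degree of the tuple is then $d(\bm)+s+\sum i_j$, and each $i_j$ is at least $2(\ell-1)$. If $d(\bm)=1$ then $e=\epsilon=0$, and there is no possible value for $i_s$.
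\end{proof}

We also need to know that Lie words give Andr\'e--Quillen classes. Let $V$ now be a finite-dimensional graded vector space in degree $0$, and put $S:=k\ten_{k\oplus V}k$. Then $\pi_mS=V^{\ten m}$, with the signed shuffle product. We form graded commutators in the tensor algebra $T(V^*)$ by giving $V^*$ degree $1$.

\begin{lemma}\label{lie}
Every iterated commutator $\alpha\in(V^*)^{\ten m}$ of homogeneous elements of $V^*$, regarded as a functional on $\pi_mS_+$, factors through $\pi_m\cot(S)$.
\end{lemma}
\begin{proof}
By naturality, we may assume that $V=k^m$ and that $\alpha$ involves each coordinate once. Work in multidegree $(1,\ldots,1)$ with respect to $V$. There, $B_r(S_+)$ involves $r$ distinct basis words of total degree $m$, so it is concentrated in degree $m+r-1$ by Corollary \ref{range}. By Lemma \ref{barfil}, the kernel of $\pi_mS_+\to\pi_m\cot(S)$ is thus the image of $\pi_m\Symm^2(S_+)$. In this multidegree, that image is spanned by shuffle products. These are killed by $\alpha$, because $\alpha$ is primitive.
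\end{proof}

\subsection{Graded complexes over the affine line}

Let $\L=k[t]$, with $t$ of weight $1$. A connective graded $\L$-complex $K$ with weights bounded below has a minimal free model. We call its basis elements \emph{cells}; they correspond to a basis of $\pi_*(K\ten_\L k)$. Bidegrees are written as (degree, weight).

\begin{definition}
Set $J_q(K):=\cone\big(K\{q\}\to K[t^{-1}]\{q\}\big)$.
\end{definition}

This functor is exact and preserves filtered colimits. On a free model, it is computed by setting $t=1$ and dividing by the span of the basis elements of weight $\le q$. In particular, $\pi_iJ_q(K)=0$ if all cells of degree $i$ have weight $\le q$.

\begin{definition}
For $u<v$, put $M(n;u,v):=(t^u\L/t^v\L)[n-1]$. This has two cells, of bidegrees $(n-1,u)$ and $(n,v)$. Write $\pd\colon M(n;u,v)\to t^v\L[n]$ for the connecting map.
\end{definition}

\begin{lemma}\label{moore}\
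\begin{enumerate}
\item For $u\le q<v$, the space $[M(n;u,v),t^{q+1}\L[n]]$ is one-dimensional, and is spanned by the image of $\pd$.
\item If $\pi_nJ_u(K)=0$ and $\pi_{n+1}J_v(K)=0$, then $[M(n;u,v),K]=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is read off from the two-cell model. For the second, let $K'$ be the fibre of $K\to K[t^{-1}]$. Since $M(n;u,v)$ is torsion, we may replace $K$ with $K'$. The two cells then contribute $\pi_{n-1}K'\{u\}=\pi_nJ_u(K)$ and $\pi_nK'\{v\}=\pi_{n+1}J_v(K)$.
\end{proof}

\begin{definition}
Take an augmented $\L$-algebra $S$ and a map $\beta\colon\cot(S)\to t^v\L[n]$. Say that $f\colon M(n;u,v)\to S_+$ \emph{detects} $\beta$ if the composite $M(n;u,v)\to\cot(S)\to t^v\L[n]$ is non-zero.
\end{definition}

By Lemma \ref{moore}(1), such a $\beta$ remains non-zero with coefficients in $t^{q+1}\L$, for all $u\le q<v$.

\section{Moduli from truncated algebras}\label{stacksn}

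\subsection{The truncation morphism}

Fix a numerical polynomial $h$.

\begin{definition}
For a simplicial ring $A$, let $\fM(A)$ be the space of pairs $(X,\O_X(1))$, where $X$ is a flat derived scheme over $A$ and $\O_X(1)$ is a line bundle. We require the base change to $\pi_0A$ to be proper and finitely presented, with $\O_X(1)$ ample of Hilbert polynomial $h$.
\end{definition}

Given a derived geometric stack $\fX$ and a point $y\in\fX(k)$ over a field, write $\DD^i_y(\fX):=\Ext^i(y^*\bL^{\fX},k)$. By \cite{dmsch} Example 3.39, $\fM$ is a derived geometric $1$-stack, locally almost of finite presentation over $\Z$, and
\[
\DD^i_y(\fM)\cong\Ext^{i+1}_X(\bL^{X/B\bG_m\ten k},\O_X).
\]

\begin{definition}
For $q\ge p\ge1$, let $\fA_{[p,q]}(A)$ be the space of graded non-unital $A$-algebras $C=\bigoplus_{w=p}^qC\{w\}$ with each $C\{w\}$ locally free of rank $h(w)$.
\end{definition}

Over $\Q$, this is the derived stack given by the finite-dimensional DGLA $L_{[p,q]}$ of \cite{cdm} \S 3.3. In general, it is given by the quasi-comonoid of the monad $\Symm^+$. These identifications are the graded forms of \cite{cdm} Propositions 3.18 and 6.6, and our proofs do not depend on them.

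\begin{lemma}
The stack $\fA_{[p,q]}$ is the quotient of a finitely presented derived affine scheme by $\prod_{w=p}^q\GL_{h(w)}$.
\end{lemma}
\begin{proof}
We have $\fA_{[p,p]}=B\GL_{h(p)}$, and we use induction on $q$. Let $j_!$ be left adjoint to the functor discarding the component of weight $q$. An algebra in weights $[p,q]$ amounts to an algebra $C$ in weights $[p,q-1]$, a module $E$, and a module map $(j_!C)\{q\}\to E$.

Since $j_!C$ is built from generators of weight $<q$, its cotangent fibre vanishes in weight $q$. By Lemma \ref{barfil}, $(j_!C)\{q\}[1]$ is then an extension of the complexes $B_r(C)\{q\}$ for $2\le r\le q/p$. So $(j_!C)\{q\}$ is perfect and connective. Thus $\fA_{[p,q]}$ is the relative spectrum of $\Symm((j_!C)\{q\}\ten E^\vee)$ over $\fA_{[p,q-1]}\by B\GL_{h(q)}$.
\end{proof}

\begin{definition}\label{large}
Let $(X,\O(1))$ be a polarised projective scheme of dimension $d$ over an algebraically closed field. Say that an integer $p\ge3$ is \emph{large} for $X$ if there is some $e\ge1$ such that:
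\begin{enumerate}
\item $\O(e)$ is globally generated;
\item $\H^i(X,\O(w-ie))=0$ for all $i>0$ and $w\ge p$;
\item for each $w\ge p-2e$, there is an exact sequence $\sE_d\to\cdots\to\sE_0\to\O(w)\to0$ in which every $\sE_r$ is a finite sum of sheaves $\O(je)$ with $j\ge0$.
\end{enumerate}
Say that $p$ is large for an open substack $\fU\subset\fM$ if it is so for all geometric points of $\fU$.
\end{definition}

\begin{example}
If $\O(1)$ is globally generated, we can take $e=1$. Then (3) is automatic, and (2) says that $\O_X$ is $p$-regular in the sense of Castelnuovo and Mumford. By \cite{Gotzmann}, this holds on the whole very ample locus of $\fM$ once $p$ is at least the Gotzmann number of $h$.
\end{example}

\begin{lemma}\label{largeexists}
If $\fU\subset\fM$ is a quasi-compact open substack, then every $p\gg0$ is large for $\fU$.
\end{lemma}
\begin{proof}
All geometric points of $\fU$ occur in a single flat family over a Noetherian affine scheme. Choose $e$ with $\O(e)$ very ample on this family. Serre vanishing and base change give (2). For (3), resolve each $\O(b)$ with $0\le b<e$ by finite sums of powers of $\O(e)$, and then twist. The resolutions stay exact on the fibres, since they consist of vector bundles.
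\end{proof}

If $p$ is large for $\fU$, then $\O(w)$ has no higher cohomology for $w\ge p$. Hence $\mathbf{R}\Gamma(X,\O(w))$ is locally free of rank $h(w)$ for every $X\in\fU(A)$.

\begin{definition}
For $p$ large for $\fU$, define $\rho\colon\fU\to\fA_{[p,q]}$ by $X\mapsto\bigoplus_{w=p}^q\mathbf{R}\Gamma(X,\O(w))$.
\end{definition}

\subsection{Tangent complexes}

From here to the end of Section \ref{frobsn}, fix a point $y=(X,\O(1))$ of $\fU$ over an algebraically closed field $k$ of characteristic $\ell\ge0$, with $p$ large. Set
\[
R:=k\oplus\bigoplus_{w\ge p}\Gamma(X,\O(w)),\qquad \HH^i(E):=[\bL^{R/k}[1],E[i]]=\Ext^{i-1}_R(\bL^{R/k},E)
\]
for graded $R$-modules $E$. The shift is chosen to match the degrees in the bar complex.

\begin{proposition}\label{tangent}
The map $\DD^i_y(\fU)\to\DD^i_{\rho y}(\fA_{[p,q]})$ is isomorphic to the natural map
\[
\HH^{i+2}(R_+)\to\HH^{i+2}(R_+/R\{>q\}).
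\]
\end{proposition}
\begin{proof}
The $\bG_m$-torsor $\tilde X$ of $\O(1)$ is the complement of the vertex in $\Spec R$. Therefore
\[
\DD^i_y(\fU)=\Ext^{i+1}_{\tilde X}(\bL^{\tilde X/k},\O_{\tilde X})^{\bG_m}=\HH^{i+2}(\mathbf{R}\Gamma(\tilde X,\O_{\tilde X})).
\]
The map $R_+\to\mathbf{R}\Gamma(\tilde X,\O_{\tilde X})$ is an equivalence in weights $\ge p$, and $\bL^{R/k}$ is built from generators of weight $\ge p$. So this group is $\HH^{i+2}(R_+)$.

Put $\bar R:=R/R\{>q\}$. Since $\bL^{\bar R/R}$ is built from generators of weight $>q$, we have
\[
\DD^i_{\rho y}(\fA_{[p,q]})=\Ext^{i+1}_{\bar R}(\bL^{\bar R/k},\bar R_+)=\HH^{i+2}(\bar R_+).
\]

A deformation of $y$ over $k\oplus M$ is the square-zero extension classified by an equivariant derivation $\O_{\tilde X}\to\O_{\tilde X}\ten M[1]$. Such extensions are defined by fibre products, which commute with derived sections and with weight truncation. So $\rho$ sends a derivation to its effect on sections of weights in $[p,q]$, and this is the stated map.
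\end{proof}

The error in the approximation is therefore measured by $\HH^*(R\{>q\})$.

\section{Hochschild homology of truncated coordinate rings}\label{hochsn}

We will write
\[
\nu:=2p-1,\qquad \tau(i):=(i-1)\nu+p.
\]

\subsection{A Koszul degeneration}

\begin{definition}
For $w=jp+a$ with $0\le a<p$, say that $R\{w\}$ has \emph{length} $j$ and \emph{excess} $a$. Extend both gradings additively to tensor powers. Let $G=\bigoplus_jG_j$ be the space $R$, graded by length, with the product of two homogeneous elements redefined to be $0$ whenever their excesses sum to at least $p$. Put $V:=G_1$.
\end{definition}

Thus $G$ is a bigraded algebra, and $G_j=\Gamma(X,\sY(jp))$ for $j\ge1$, where $\sY$ is the sheaf of algebras $\bigoplus_{a\ge0}\O(a)/\bigoplus_{a\ge p}\O(a)$. For a closed subscheme $Z\subset X$, write $G_Z$ for the corresponding algebra.

The next result is a variant of the Koszul property of high Veronese subrings (\cite{ERT}, \cite{Hering}), and we prove it by the familiar argument with syzygy sheaves.

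\begin{proposition}\label{koszul}
The algebra $G$ is Koszul, meaning that $K_i(G):=\Tor^G_i(k,k)$ is concentrated in length $i$. If $h\ne0,1$, there is a subscheme $Z\subset X$ of degree $2$ and dimension $0$ for which all the maps $K_i(G)\to K_i(G_Z)$ are surjective.
\end{proposition}
\begin{proof}
Take $e$ as in Definition \ref{large}, and call a coherent sheaf $\sF$ regular if $\H^i(\sF(-ie))=0$ for all $i>0$. Apply \cite{Mum} Lecture 14 to the direct image of such a sheaf under the finite morphism defined by $\O(e)$. This shows that $\sF$ is globally generated, and that
\begin{equation}\label{reg}
\sF(w)\text{ is regular, and }\Gamma(\sF)\ten\Gamma(\O(w))\to\Gamma(\sF(w))\text{ is surjective,}
\end{equation}
whenever $w$ is a non-negative multiple of $e$.

In fact (\ref{reg}) holds for all $w\ge p-e$. The sequence of Definition \ref{large}(3) stays exact on tensoring with $\sF$, and $\H^{i+r}(\sF\ten\sE_r(-ie))=0$ for $i,r\ge0$ with $i+r>0$. The cases $i>0$ give regularity of $\sF(w)$. The case $i=0$ shows that $\Gamma(\sF\ten\sE_0)$ surjects onto $\Gamma(\sF(w))$, which gives the second assertion.

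Now let $\sF$ be a regular $\sY$-module, and let $\sK$ be the kernel of the surjection $\Gamma(\sF)\ten\sY\to\sF$. The sheaf $\sY(p)$ is regular by Definition \ref{large}(2). Together with (\ref{reg}) for $w=p-e$, the long exact sequence then shows that $\sK(p)$ is regular. Writing $\Gamma_*(\sF):=\bigoplus_{j\ge0}\Gamma(\sF(jp))$, we obtain an exact sequence of $G$-modules
\[
0\to\Gamma_*(\sK(p))\to\Gamma(\sF)\ten G\to\Gamma_*(\sF)\to0,
\]
in which the first map raises length by $1$. Iterating, we see that $\Gamma_*(\sF)$ has a linear free resolution. Taking $\sF=\sY(p)$ gives a linear resolution of $G_+$, so $G$ is Koszul.

If $\dim X>0$, let $Z$ consist of two points separated by sections of $\O(e)$. If $\dim X=0$, take any subscheme of degree $2$. In both cases $\Gamma(\O(e))\to\Gamma(\O_Z(e))$ is surjective. For $w\ge p$, the sheaf $\O(w-2e)$ is globally generated, so it has a section which is a unit on $Z$. Hence $\Gamma(\O(w-e))\to\Gamma(\O_Z(w-e))$ is surjective, and $\sI_Z(w)$ is regular.

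It follows that $G\to G_Z$ is surjective, with kernel $\Gamma_*(\sI_Z\ten\sY(p))$ shifted by $1$. So $\Tor_i^G(G_Z,k)$ is concentrated in length $i$. Since $p$ is large for $Z$, the algebra $G_Z$ is also Koszul. The spectral sequence
\[
\Tor^{G_Z}_r(k,k)\ten\Tor^G_s(G_Z,k)\Rightarrow\Tor^G_{r+s}(k,k)
\]
is therefore concentrated in length $r+s$. It degenerates, so its edge map is surjective.
\end{proof}

In the bar complex, $K_i(G)$ is the subspace of $V^{\ten i}$ killed by every multiplication of adjacent factors.

\begin{corollary}\label{torR}
The space $\Tor_i^R(k,k)$ is finite-dimensional, with weights $\le i\nu$. Every homogeneous element of $K_i(G)$ is the length $i$ component of a cycle of the same weight in the bar complex $R_+^{\ten\bullet}$.
\end{corollary}
\begin{proof}
The differential of $R_+^{\ten\bullet}$ does not decrease length. The resulting filtration is finite in each weight, and its associated graded is the bar complex of $G$. This gives the first statement, since $V$ has weights $\le\nu$. The obstruction to extending an element of $K_i(G)$ to a cycle lies in $\pi_{i-1}$ of the subcomplex of length $>i$, and this group is $0$.
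\end{proof}

\subsection{Weight bounds}

\begin{definition}
Let $S_R$ be the augmented $R$-algebra $R\ten_{R\ten R}R$, so that $\cot(S_R)\simeq\bL^{R/k}[1]$. Given $x\in X(k)$, trivialise the fibre of $\O(1)$ at $x$. Define $\ev\colon R\to\L=k[t]$ by $\ev(r)=r(x)t^w$ for $r\in R\{w\}$, and put $S_x:=S_R\ten_R\L$.
\end{definition}

The complex underlying $S_x$ is the normalised Hochschild complex $\L\ten R_+^{\ten\bullet}$. Its differential is the sum of the bar differential and the map
\begin{equation}\label{ends}
[r_1|\cdots|r_i]\mapsto\ev(r_1)[r_2|\cdots|r_i]+(-1)^i\ev(r_i)[r_1|\cdots|r_{i-1}].
\end{equation}
Its cells correspond to a basis of $\Tor^R_*(k,k)$.

\begin{proposition}\label{hochbound}
The group $\pi_iJ_q(S_x)$ vanishes if $q\ge i\nu$. For $i\ge3$, it vanishes if $q\ge\tau(i)$.
\end{proposition}
\begin{proof}
The first statement follows from Corollary \ref{torR}.

For the second, filter $J_q(S_x)$ by excess, which the differential does not increase. Let $k_x$ be the $G$-module $k$ on which elements of excess $0$ act by evaluation at $x$, and elements of positive excess act by $0$. Let $C_a$ be the part of excess $a$ in the normalised Hochschild complex of $G$ with coefficients in $k_x$. The layers of our filtration are the quotients $C_a/C_a^{\le j}$, where $j=\lfloor(q-a)/p\rfloor$ and the superscript bounds the length. We must show that $\pi_i(C_a/C_a^{\le j})=0$.

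By Proposition \ref{koszul}, the complex $C_a^{\le r}/C_a^{\le r-1}$ has homology only in degree $r$, and is acyclic unless $a\le r(p-1)$. This settles the case $j\ge i$. If $j<i$, then
\[
a>q-ip\ge(i-1)(p-1).
\]
So $C_a^{\le j}$ is acyclic, and it suffices to show that $\pi_iC_a=0$.

Now $\pi_iC_a$ is the part of excess $a$ in $\Tor^G_i(k_x,k_x)$. After localising at $k_x$, the ring $G$ has the form $G'[z]/z^p$, with $G'$ of excess $0$ and $z$ of excess $1$. The periodic resolution of $k$ over $k[z]/z^p$ shows that $\Tor^G_i(k_x,k_x)$ has excess at most $rp$ for $i=2r$, and at most $rp+1$ for $i=2r+1$. Since $i\ge3$ and $p\ge3$, these bounds are at most $(i-1)(p-1)$.
\end{proof}

\subsection{Bockstein classes}

A class $\beta\in\HH^n(R\{\ge v\})$ specialises along $\ev$ to a map $\beta_x\colon\cot(S_x)\to t^v\L[n]$.

\begin{proposition}\label{base}
Assume that $h\ne0,1$. Take $n\ge2$ and $u>p$ with $\tau(n-1)\le u\le\tau(n)-p$, and put $v:=u+p$. Then there is a class $\beta\in\HH^n(R\{\ge v\})$ with image $0$ in $\HH^n(R_+)$, and a point $x$, such that $\beta_x$ is detected by a map $M(n;u,v)\to S_{x,+}$.
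\end{proposition}
\begin{proof}
Write $m:=n-1$ and $u=\tau(m)+b$. Then $0\le b<p$, and $b>0$ if $m=1$. Take $Z$ from Proposition \ref{koszul}, choose $x\in Z(k)$, and trivialise $\O(1)$ on $Z$. Each component of $G_Z$ of positive length is then identified with
\[
C:=\Gamma(\O_Z)[z]/z^p,
\]
where $z$ records the excess, and products are given by the multiplication $\mu$ of $C$.

Let $\zeta$ span the ideal of $x$ in $\Gamma(\O_Z)$, so that $C$ has basis $\{z^a,\zeta z^a\}_{0\le a<p}$. Let $\chi,\phi,\psi$ be the dual basis vectors corresponding to $1$, $z^{p-1}$, $\zeta z^b$ respectively. Put
\[
\alpha:=\ad(\phi)^{m-1}\psi\in(C^*)^{\ten m}.
\]
Regarding $C$ as the component of length $1$, this functional is supported in weight $u$.

\emph{Step 1: the commutator $[\chi,\alpha]$ is non-zero on $K_n(G_Z)$.} The annihilator of $K_*(G_Z)$ is the two-sided ideal of $T(C^*)$ generated by $\mu^*(C^*)$. Let $\bar C:=\ker\chi$, with multiplication $\bar\mu$, and identify $\bar C^*$ with the functionals vanishing at $1$. The ideal is then generated by $\chi^2$ and the elements
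\[
\chi\lambda+\lambda\chi+\bar\mu^*\lambda,\qquad\lambda\in\bar C^*.
\]
Let $\delta$ be the cobar differential on $T(\bar C^*)$, namely the odd derivation with $\delta\lambda=-\bar\mu^*\lambda$. Make $T(C^*)$ act on $T(\bar C^*)$, with $\chi$ acting as $\delta$ and $\bar C^*$ by left multiplication. The ideal acts as $0$, while $[\chi,\alpha]$ sends $1$ to $\delta\alpha$. So it is enough to show that $\delta\alpha\ne0$.

For $m=1$, the value of $\delta\alpha$ on $z^b\ten\zeta$ is $-1$. For $m\ge2$, evaluate on
\[
z\ten z^{p-2}\ten(z^{p-1})^{\ten(m-2)}\ten\zeta z^b.
\]
Multiplying the first two factors contributes $\pm1$. The other terms vanish, because $\phi(z)=\psi(z)=0$.

\emph{Step 2: construction of the detecting map.} Pull $\alpha$ and $\chi$ back along $V\to C$. By Proposition \ref{koszul}, there is an element $\eta\in K_n(G)$ of weight $v$ with $[\chi,\alpha](\eta)=1$. Extend it to a bar cycle $\tilde\eta\in R_+^{\ten n}$ by Corollary \ref{torR}.

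By (\ref{ends}), the boundary of $\tilde\eta$ in $S_x$ has the form $t^p\xi$, for a cycle $\xi$ of bidegree $(m,u)$. The pair $(\xi,\tilde\eta)$ defines a map $f\colon M(n;u,v)\to S_{x,+}$. Let $\bar\xi\in V^{\ten m}$ be obtained from $\xi$ by setting $t=0$ and applying $R\to R/R\{\ge2p\}=k\oplus V$. Only $\eta$ contributes to $\bar\xi$, and (\ref{ends}) gives
\[
\alpha(\bar\xi)=(\chi\alpha-(-1)^m\alpha\chi)(\eta)=1.
\]

\emph{Step 3: construction of $\beta$.} Choose $r\in R\{u\}$ with $r(x)=1$. The module $E:=R\{\ge u\}/R\{\ge v\}$ is killed by $R_+$. By Lemma \ref{lie}, the functional $\alpha$ therefore gives a map
\[
\gamma\colon\cot(S_R)\to\cot(k\ten_{k\oplus V}k)\to kr[m]\to E[m].
\]
Let $\beta$ be the image of $\gamma$ under the connecting map for $0\to R\{\ge v\}\to R\{\ge u\}\to E\to0$. Then $\beta$ vanishes with coefficients in $R\{\ge u\}$, and hence in $R_+$.

The specialisation $\gamma_x\colon\cot(S_x)\to M(n;u,v)$ sends $\xi$ to $t^u$. Its composite with $f$ is thus the identity, so $f$ detects $\beta_x=\pd\gamma_x$.
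\end{proof}

\section{Vanishing of the relative tangent complex}\label{vansn}

\begin{definition}
For $N\ge3$, set $T_0(N):=\tau(N)$. For $\ell>0$, set
\[
T_\ell(N):=\max\{\ell^s\tau(d)\,:\,s\ge0,\ d\ge3,\ d+s(2\ell-1)=N\}.
\]
\end{definition}

These functions are increasing, and $Q_\ell(p,n)=T_\ell(n+3)$.

\begin{proposition}\label{localvan}
If $q\ge T_\ell(N)$, then $\pi_iJ_q(\cot(S_x))=0$ for all $i\le N$ and all $x\in X(k)$.
\end{proposition}
\begin{proof}
Put $I:=S_{x,+}$. By Lemma \ref{barfil}, it suffices to prove the same vanishing for $B(I)$.

By Corollary \ref{torR}, $I$ has finitely many cells in each degree $i\ge1$, all of weight $\le i\nu$, and it has no other cells. Since $\L$ is a graded principal ideal domain, $I$ is a sum of shifted free modules and complexes $M(n;u,v)$. Fix such a decomposition. Call a cell of bidegree $(i,w)$ \emph{heavy} if $i\ge3$ and $w>\tau(i)$, and \emph{light} otherwise.

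A cell which generates a free summand, or is the upper cell of a summand $M(n;u,v)$, gives a non-zero class in $\pi_iJ_{w-1}(I)$. By Proposition \ref{hochbound}, every heavy cell is therefore the lower cell of a torsion summand. So the heavy cells span a subcomplex $I'\subset I$ with zero differential, and $I'[t^{-1}]\to I[t^{-1}]$ is null-homotopic.

We claim that every cell of $\cone(B(I')\to B(I))$ of degree $\le N$ has weight $\le T_\ell(N)$. These cells correspond to the part of $\pi_*B(I\ten_\L k)$ whose multidegrees involve a light cell. By Corollary \ref{range}, such a multidegree has the form $\ell^s\bm$, where $d:=d(\bm)$ satisfies $d+s(2\ell-1)\le N$. Here $d\ge2$ if $s>0$, and for $\ell=0$ we take $s=0$ and $\ell^s=1$. The weight $w$ of $\bm$ is at most $(d+1-\sum_jm_j)\nu$. There are three cases.
\begin{enumerate}
\item Suppose that $d\ge3$. If $\sum m_j\ge2$, then $w\le(d-1)\nu$. Otherwise $\bm$ is a single light cell. Either way $w\le\tau(d)$, so $\ell^sw\le T_\ell(N)$.
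\item If $d\le2$ and $s=0$, then $w\le2\nu<\tau(3)\le T_\ell(N)$.
\item If $d=2$ and $s\ge1$, then $\ell^sw\le2\ell^s\nu<\ell^{s-1}\tau(2\ell+1)\le T_\ell(N)$.
\end{enumerate}
This proves the claim.

For $i\le N$, it follows that the second map in
\[
\pi_iB(I')[t^{-1}]\{q\}\to\pi_iJ_q(B(I'))\to\pi_iJ_q(B(I))
\]
is surjective. So is the first, because $B(I')\simeq\L\ten_kB(I'\ten_\L k)$ has torsion-free homology. But the composite factors through the map induced by $B(I')[t^{-1}]\to B(I)[t^{-1}]$, which is null since $B$ commutes with base change. Hence $\pi_iJ_q(B(I))=0$.
\end{proof}

\begin{corollary}\label{globalvan}
If $q\ge T_\ell(N)$, then $\HH^i(R\{>q\})=0$ for all $i\le N$.
\end{corollary}
\begin{proof}
The ring $R$ is finitely generated, so $\bL^{R/k}[1]$ has a graded free model $F$ of finite rank in each degree. Divide $F$ by the subcomplex generated by the basis elements of weight $\le q$, and let $\sF$ be the associated complex of sheaves on $X$. Its terms are sums of sheaves $\O(-w)$ with $w>q$. Their duals have no higher cohomology, so
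\[
\Hom_R(F,R\{>q\})=\Hom_X(\sF,\O)\simeq\mathbf{R}\Hom_X(\sF,\O).
\]
The fibre of $\sF$ at $x$ is $J_q(\cot(S_x))$. By Proposition \ref{localvan} and Nakayama's lemma, $\sF$ is $(N+1)$-connective, which gives the result.
\end{proof}

\section{Obstructions from Frobenius}\label{frobsn}

\subsection{A cohomology operation}

In this subsection $\ell>0$, and we write $c:=2\ell-1$. We need a version, with coefficients in a module, of the lowest of the unary operations described by Theorem \ref{ABthm}. Over a field, such operations are studied in \cite{Goerss}, \cite{BM} and \cite{FN}.

\begin{definition}
Let $\L$ be any discrete graded $\bF_\ell$-algebra. Write $M^{(1)}$ for the derived pullback of a module $M$ along Frobenius, with the weights of generators multiplied by $\ell$. There is a natural map $\Gamma^\ell M\to M^{(1)}$ from the divided power, given on free modules by $\gamma_\ell(m)\mapsto m\ten1$. For $M$ $2$-connective, d\'ecalage (\cite{Ill1} I.4.3.2.1) then gives a natural map
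\[
\kappa\colon\Symm^\ell M\simeq\Gamma^\ell(M[-2])[2\ell]\to M^{(1)}[c-1].
\]
\end{definition}

If $M$ is $m$-connective with $m\ge2$, d\'ecalage also shows that $\Symm^rM$ is $(m+2r-2)$-connective for $r\ge1$. Moreover, $\kappa$ is surjective on $\pi_{m+c-1}$. Indeed, $\Gamma^\ell\to(-)^{(1)}$ is surjective on free modules, and the derived functor of its kernel preserves connectivity.

Now take a discrete graded $\L$-module $E$ and an integer $n\ge3$. Put
\[
F:=\Symm(E[n]),\qquad K:=\L\oplus E[n],\qquad K':=K\ten_F\L.
\]
The natural map $\cone(F_+\to K_+)\to\cone(\cot(F)\to\cot(K))=\cot(K')$ preserves polynomial degree in $E$. Write
\[
\iota\colon\Symm^\ell(E[n])[1]\to B_\ell(E[n])
\]
for its component of polynomial degree $\ell$.

\begin{lemma}\label{iota}
The cone of $\iota$ is $(n+c+2)$-connective.
\end{lemma}
\begin{proof}
By Lemma \ref{barfil}, this cone is an extension of the parts of polynomial degree $\ell$ in $\cone(B_r(F_+)\to B_r(K_+))$, for $2\le r\le\ell$. For $r=\ell$, this part is $0$.

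For $r<\ell$, it is the suspension of the corresponding part of $B_r(F_+)$. That part is the realisation of a simplicial object which vanishes in level $0$. Its terms are formed from $E[n]$ by sums, tensor products, and symmetric powers of exponent $<\ell$, so they are retracts of sums of copies of $E[n]^{\ten\ell}$. Thus $\cone(\iota)$ is $(\ell n+2)$-connective. Finally, $\ell n\ge n+c$ because $n\ge3$.
\end{proof}

\begin{definition}\label{Pdef}
By Lemma \ref{iota}, there is a unique homotopy class
\[
\theta\colon\cot(K')\to\pi_0(E^{(1)})[n+c]
\]
which is supported in polynomial degree $\ell$ and for which $\theta\iota$ is induced by $\kappa$. A map $\beta\colon\cot(S)\to E[n]$ is adjoint to an algebra map $S\to K$. Define $P\beta$ to be the composite of $\cot(S)\to\cot(K)\to\cot(K')$ with $\theta$.
\end{definition}

By uniqueness of $\theta$, the operation $P$ is natural in $S$, $E$ and $\L$. It satisfies $P0=0$.

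The next lemma is an instance of the principle that a vanishing homotopy operation forces a new class in the cotangent complex (compare \cite{Andre}, \cite{Goerss}, \cite{Turner}). We return to $\L=k[t]$, and identify $(t^v\L)^{(1)}$ with $t^{\ell v}\L$.

\begin{lemma}\label{step}
Let $n\ge3$, and suppose that $f\colon M=M(n;u,v)\to S_+$ detects $\beta\colon\cot(S)\to t^v\L[n]$. Take $u'$ with $\ell u\le u'<\ell v$, and assume that
\[
\pi_{n+c-1}J_{u'}(S)=0,\qquad\pi_{n+c}J_{\ell v}(S)=0.
\]
Put $S':=S\ten_{\Symm M}\L$. Then $P\beta$ extends to a map $\beta'\colon\cot(S')\to t^{\ell v}\L[n+c]$ which is detected by a map $M(n+c;u',\ell v)\to S'_+$.
\end{lemma}
\begin{proof}
Let $g\colon M\to t^v\L[n]$ be the composite of $f$ and $\beta$, so $g$ is a non-zero multiple of $\pd$. Use the notation above, with $E=t^v\L$. The maps $\Symm(g)\colon\Symm M\to F$ and $S\to K$ form a commutative square, which induces $S'\to K'$. Let $\beta'$ be the pullback of $\theta$. This extends $P\beta$.

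Put $C:=\cone(\Symm^+M\to S_+)$, which maps naturally to $S'_+$. Our square also gives a map $C\to\cone(F_+\to K_+)$ compatible with the connecting maps. By the definition of $\theta$ and naturality of $\kappa$, the restriction of $\beta'$ to $C$ is therefore
\begin{equation}\label{onC}
C\to(\Symm^+M)[1]\to(\Symm^\ell M)[1]\xrightarrow{\kappa}M^{(1)}[c]\xrightarrow{g^{(1)}}t^{\ell v}\L[n+c].
\end{equation}

Next, we show that $\kappa\colon\Symm^\ell M\to M^{(1)}[c-1]=M(n+c-1;\ell u,\ell v)$ has a section. Choose a class in $\pi_{n+c-2}\Symm^\ell(t^u\L[n-1])$ of weight $\ell u$ which $\kappa$ sends to $t^{\ell u}$. The endomorphism $t^{v-u}$ of $t^u\L[n-1]$ becomes null on mapping to $M$, and it acts on $\Symm^\ell$ as $t^{\ell(v-u)}$. So the image of our class in $\pi_*\Symm^\ell M$ is killed by $t^{\ell(v-u)}$. It thus extends to a map $\sigma\colon M^{(1)}[c-1]\to\Symm^\ell M$. The composite $\kappa\sigma$ fixes the generator, so is the identity.

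Restrict $\sigma$ to $M':=M(n+c-1;u',\ell v)$. By Lemma \ref{moore}(2), the composite $M'\to\Symm^+M\to S_+$ is null. Hence $\sigma[1]$ lifts to a map $M'[1]\to C$. By (\ref{onC}), its composite with $\beta'$ is the restriction of $g^{(1)}$, which is a non-zero multiple of $\pd$. So $M'[1]\to C\to S'_+$ detects $\beta'$.
\end{proof}

\subsection{Non-vanishing}

We again allow $\ell\ge0$.

\begin{proposition}\label{nonvan}
Assume that $h\ne0,1$. If $N\ge3$ and $p<q<T_\ell(N)$, then the map $\HH^i(R\{>q\})\to\HH^i(R_+)$ has non-zero kernel for some $i\le N$.
\end{proposition}
\begin{proof}
First suppose that $q<\tau(N)$, which is always so for $\ell=0$. Then $\tau(n-1)\le q<\tau(n)$ for some $2\le n\le N$. Apply Proposition \ref{base} with $u:=\min(q,\tau(n)-p)$. Since $u\le q<u+p$, Lemma \ref{moore}(1) shows that $\beta$ has non-zero image in $\HH^n(R\{>q\})$, and this image lies in the kernel.

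Now suppose that $q\ge\tau(N)$, so $\ell>0$. We may take $N$ to be minimal subject to $q<T_\ell(N)$.

\emph{Step 1: choice of weights.} Let $s$ be minimal such that $n_0:=N-sc\ge3$ and $q<\ell^s\tau(n_0)$. Then $s\ge1$. Put $n_j:=n_0+jc$. Minimality of $s$ gives
\begin{equation}\label{minimal}
q\ge\ell^{s-j}\tau(n_j)\qquad(1\le j\le s).
\end{equation}
If $n_0\ge4$, minimality of $N$ gives $q\ge\ell^s\tau(n_0-1)>2\ell^s\nu$. If $n_0=3$, then (\ref{minimal}) gives $q\ge\ell^{s-1}\tau(2\ell+2)>2\ell^s\nu>\ell^s\tau(2)$. Since $\tau(n_0)-p=(n_0-1)\nu$, in both cases the number
\[
u_0:=\min\big(\lfloor q/\ell^s\rfloor,\ \tau(n_0)-p\big)
\]
is at least $\tau(n_0-1)$ and at least $2\nu$. Put $u_j:=\lfloor q/\ell^{s-j}\rfloor$ for $1\le j\le s$, and $v_j:=\ell^j(u_0+p)$ for $0\le j\le s$. Then $u_s=q$. Using $2\nu\ge3p$ and (\ref{minimal}), we have
\begin{equation}\label{ineqs}
2\nu\le u_j<v_j\le\tfrac43u_j\quad(j\ge0),\qquad u_j\ge\ell u_{j-1},\quad u_j\ge\tau(n_j)\quad(j\ge1).
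\end{equation}

Proposition \ref{base}, applied to $(n_0,u_0)$, gives a point $x$ and a class $\beta_0\in\HH^{n_0}(R\{\ge v_0\})$. Define $\beta_j\in\HH^{n_j}(R\{\ge v_j\})$ inductively, by composing $P\beta_{j-1}$ with the map $r\ten1\mapsto r^\ell$ on coefficients. By naturality of $P$, each $\beta_j$ has image $0$ in $\HH^{n_j}(R_+)$, and $\beta_{j,x}=P\beta_{j-1,x}$. It remains to show that $\beta_s$ is non-zero in $\HH^N(R\{>q\})$.

\emph{Step 2: iteration.} Put $M_j:=M(n_j;u_j,v_j)$ and $S^0:=S_x$. For $j\le s$, we construct maps $M_j\to S^j_+$, with $S^{j+1}:=S^j\ten_{\Symm M_j}\L$, such that $M_j$ detects an extension of $\beta_{j,x}$ to $\cot(S^j)$. The case $j=0$ is Proposition \ref{base}. By Lemma \ref{step}, we can pass from $j-1$ to $j$ provided that
\begin{equation}\label{need}
\pi_DJ_U(S^{j-1})=0\quad\text{for }(D,U)=(n_j-1,u_j)\text{ and }(D,U)=(n_j,v_j).
\end{equation}

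Let $W$ be the $k$-vector space with basis in bidegrees $(n_i,u_i)$ and $(n_i+1,v_i)$, for $0\le i\le j-2$. By Lemma \ref{cellfil}, $S^{j-1}$ is built by extensions and filtered colimits from copies of $S_x$, shifted by the bidegrees occurring in $\pi_*\Symm_kW$. We verify (\ref{need}) for each copy. For the unshifted copy, it follows from Proposition \ref{hochbound}, since $D\ge3$ and $U\ge\tau(n_j)\ge\tau(D)$.

Consider a multihomogeneous class of bidegree $(d',w')$ in $\pi_*\Symm^r_kW$, with $r\ge1$. Among the basis vectors it involves, let $(d,w)$ be the bidegree of one with greatest weight. Then $w'\le rw$, and d\'ecalage gives $d'\ge d+2(r-1)$. There is nothing to prove if $d'>D$. Otherwise, by Proposition \ref{hochbound} it suffices to show that $w'+(D-d')\nu\le U$. Since $w\ge2\nu$, we have
\[
w'+(D-d')\nu\le w\big(r+\tfrac12(D-d')\big)\le\tfrac12w(D-d+2).
\]
Suppose that the basis vector has index $i=j-a$, so $a\ge2$. The right-hand side is then given by the following table.
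\[
\begin{array}{c|cc}
 & (d,w)=(n_i,u_i) & (d,w)=(n_i+1,v_i)\\ \hline
D=n_j-1 & u_i(ac+1)/2 & v_i\,ac/2\\
D=n_j & u_i(ac+2)/2 & v_i(ac+1)/2
\end{array}
\]
We have $(ac+2)/2\le\frac23ac$, because $ac\ge6$. We also have $\frac23ac\le\ell^a$: for $a=2$ this says $(3\ell-2)(\ell-2)\ge0$, and the general case follows by induction. By (\ref{ineqs}), the entries in the first row are therefore at most $\ell^au_i\le u_j$, and those in the second row are at most $\ell^av_i=v_j$. This proves (\ref{need}).

\emph{Step 3: conclusion.} The extension of $\beta_{s,x}$ to $\cot(S^s)$ is detected by $M_s=M(N;q,v_s)$, so it is non-zero in $[\cot(S^s),t^{q+1}\L[N]]$. By Lemma \ref{cellfil}, the cone of $\cot(S_x)\to\cot(S^s)$ has cells only in degrees $\le n_{s-1}+1<N$. Restriction to $\cot(S_x)$ is therefore injective on this group. Thus $\beta_{s,x}$ is non-zero with coefficients in $t^{q+1}\L$, and $\beta_s$ is non-zero in $\HH^N(R\{>q\})$.
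\end{proof}

\section{Derived moduli of polarised projective schemes}\label{mainsn}

\begin{definition}
Say that $\rho\colon\fU\to\fA_{[p,q]}$ is an \emph{open immersion on $n$-truncated rings} if it factors through an open substack $\fV$ such that $\fU(A)\to\fV(A)$ is a weak equivalence for every simplicial ring $A$ with $\pi_iA=0$ for $i>n$.
\end{definition}

Recall from Lemma \ref{largeexists} that when $\fU$ is quasi-compact, the following applies to all $p\gg0$.

\begin{theorem}\label{main}
Assume that $h\ne0,1$. Let $\fU\subset\fM$ be an open substack for which $p$ is large, and take $q>p$ and $n\ge0$. For any geometric point $y$ of $\fU$, of characteristic $\ell\ge0$, the following are equivalent.
\begin{enumerate}
\item $q\ge Q_\ell(p,n)$.
\item The map $\DD^i_y(\fU)\to\DD^i_{\rho y}(\fA_{[p,q]})$ is bijective for $i\le n$ and injective for $i=n+1$.
\item The map $\DD^i_y(\fU)\to\DD^i_{\rho y}(\fA_{[p,q]})$ is surjective for all $i\le n$.
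\end{enumerate}
Moreover, $\rho\colon\fU\to\fA_{[p,q]}$ is an open immersion on $n$-truncated rings if and only if $q\ge Q_\ell(p,n)$ for every residue characteristic $\ell$ of $\fU$.
\end{theorem}
\begin{proof}
Proposition \ref{tangent} gives exact sequences
\[
\HH^{i+2}(R\{>q\})\to\DD^i_y(\fU)\to\DD^i_{\rho y}(\fA_{[p,q]})\to\HH^{i+3}(R\{>q\})\to\HH^{i+3}(R_+).
\]
Take $N=n+3$. Corollary \ref{globalvan} shows that (1) implies (2), and (2) clearly implies (3). Proposition \ref{nonvan} shows that (3) implies (1).

For $i\le n$, the groups $\DD^i$ are homotopy groups of the space of deformations over $k\oplus k[n]$. So if $\rho$ is an open immersion on $n$-truncated rings, then (3) holds at every point.

Conversely, assume that (1) holds at every point. The relative cotangent complex $\bL^\rho$ is almost perfect, so (2) and Nakayama's lemma show that it is $(n+2)$-connective. In particular, $\rho$ is \'etale on underived truncations.

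By Corollary \ref{torR}, each ring $R$ has a presentation as an associative algebra with generators of weight $\le\nu$ and relations of weight $\le2\nu<q$. Isomorphisms between two such rings therefore correspond bijectively to isomorphisms between their truncations. They also correspond bijectively to isomorphisms of the polarised schemes. So $\rho$ is fully faithful on geometric points. Being \'etale, its underived truncation is then an open immersion. Let $\fV\subset\fA_{[p,q]}$ be the open substack which it determines.

An $n$-truncated ring $A$ is obtained from $\pi_0A$ by successive square-zero extensions, with kernels $\pi_jA[j]$ for $1\le j\le n$. Lifts along $\rho$ through such an extension are governed by the space of maps from $\bL^\rho$ to $\pi_jA[j+1]$, which is contractible. By induction on $j$, we get $\fU(A)\simeq\fV(A)$.
\end{proof}

The hypothesis $h\ne0,1$ only excludes the empty scheme and a reduced point, and it was not used in proving that the bounds are sufficient.

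\begin{lemma}\label{closed}
Let $\ell$ be prime, and write $n=s(2\ell-1)+r$. Choose $0\le r\le2\ell-2$ if $\ell$ is odd or $n=0$, and choose $1\le r\le3$ otherwise. Then
\[
Q_\ell(p,n)=\ell^s\big(p+(r+2)(2p-1)\big).
\]
Moreover, $Q_0(p,n)\le Q_\ell(p,n)\le Q_2(p,n)$.
\end{lemma}
\begin{proof}
The difference $\ell\tau(d)-\tau(d+2\ell-1)$ equals $(\ell-1)\tau(d)-(2\ell-1)\nu$. For $d\ge3$, this is positive except when $(\ell,d)=(2,3)$, in which case it is negative. This locates the maximum defining $T_\ell$, and gives the formula.

The inequality $Q_0\le Q_\ell$ is clear. For the other, it suffices to show that $T_2(N+2\ell-1)\ge\ell\,T_2(N)$. We always have $T_2(N+3)\ge2T_2(N)$. This settles $\ell\ge5$, since then $\ell\le2^{\lfloor(2\ell-1)/3\rfloor}$. For $\ell=3$, it reduces us to showing that $T_2(d+5)\ge3\tau(d)$. That follows from $3\tau(d)\le2\tau(d+2)$ for $d\le4$, and from $3\tau(d)\le4\tau(d-1)$ for $d\ge5$.
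\end{proof}

\begin{example}
For $p=3$, the least admissible values of $q$ are as follows.
\[
\begin{array}{c|ccccccccccc}
n&0&1&2&3&4&5&6&7&8&9&10\\ \hline
\ell=0&13&18&23&28&33&38&43&48&53&58&63\\
\ell=3&13&18&23&28&33&39&54&69&84&99&117\\
\ell=2&13&18&23&28&36&46&56&72&92&112&144
\end{array}
\]
\end{example}

\begin{corollary}\label{integral}
In the setting of Theorem \ref{main}, $\rho$ is an open immersion on $n$-truncated rings whenever $q\ge Q_2(p,n)$. If $\fU$ has a point of characteristic $2$, this bound cannot be lowered.
\end{corollary}
\begin{proof}
Combine Theorem \ref{main} with Lemma \ref{closed}.
\end{proof}

In particular, one value of $p$ serves for all $n$, so on a quasi-compact open substack there is no need for a colimit over $p$. The limit over $q$ cannot be removed.

\begin{corollary}\label{never}
In the setting of Theorem \ref{main}, the morphism $\rho\colon\fU\to\fA_{[p,q]}$ of derived stacks is not \'etale at any point, for any $q>p$.
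\end{corollary}
\begin{proof}
The numbers $Q_\ell(p,n)$ tend to infinity with $n$, so Theorem \ref{main}(3) fails for $n\gg0$.
\end{proof}

\begin{remark}
The last paragraph of \cite{cdm} Remark 3.35 asserts that on the locus of local complete intersections, truncation gives an equivalence of derived stacks for $q\gg p\gg0$. Corollary \ref{never} shows that this fails, already at $(\mathbb{P}^1,\O(1))$. On that locus, the groups $\DD^i(\fM)$ do vanish for $i>\deg h$. However, $\fA_{[p,q]}$ has additional tangent cohomology, in degrees which increase with $q$. By Theorem \ref{main}, the first such degree is $q/(2p-1)+O(1)$ in characteristic $0$, and $(2\ell-1)\log_\ell q+O(1)$ in characteristic $\ell>0$, for fixed $p$ and $\ell$.
\end{remark}

\begin{thebibliography}{BKS2}

\bibitem[And]{Andre}
M.~Andr\'e.
\newblock La $(2p+1)$-\`eme d\'eviation d'un anneau local.
\newblock {\em Enseign. Math. (2)}, 23:239--248, 1977.

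\bibitem[AB]{AB}
G.~Z. Arone and D.~L.~B. Brantner.
\newblock The action of Young subgroups on the partition complex.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 133:47--156, 2021. arXiv:1801.01491.

\bibitem[BN]{BN}
K.~Behrend and B.~Noohi.
\newblock Moduli of non-commutative polarized schemes.
\newblock arXiv:1507.07054, 2015.

\bibitem[BKS1]{BKS1}
D.~Borisov, L.~Katzarkov and A.~Sheshmani.
\newblock Shifted symplectic structures on derived Quot-stacks I: Differential graded manifolds.
\newblock arXiv:1908.03021, 2019.

\bibitem[BKS2]{BKS2}
D.~Borisov, L.~Katzarkov and A.~Sheshmani.
\newblock Shifted symplectic structures on derived Quot-stacks II: Derived Quot-schemes as dg manifolds.
\newblock arXiv:2312.02815, 2023.

\bibitem[BM]{BM}
D.~L.~B. Brantner and A.~Mathew.
\newblock Deformation theory and partition Lie algebras.
\newblock arXiv:1904.07352, 2019.

\bibitem[CFK]{Hilb}
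I.~Ciocan-Fontanine and M.~M. Kapranov.
\newblock Derived Hilbert schemes.
\newblock {\em J. Amer. Math. Soc.}, 15(4):787--815, 2002.

\bibitem[ERT]{ERT}
D.~Eisenbud, A.~Reeves and B.~Totaro.
\newblock Initial ideals, Veronese subrings, and rates of algebras.
\newblock {\em Adv. Math.}, 109(2):168--187, 1994.

\bibitem[FN]{FN}
J.~Fu and J.~Nuiten.
\newblock Homotopy operations on higher Lie algebras.
\newblock arXiv:2610.36942, 2026.

\bibitem[Goe]{Goerss}
P.~G. Goerss.
\newblock On the Andr\'e--Quillen cohomology of commutative $\bF_2$-algebras.
\newblock {\em Ast\'erisque}, 186, 1990.

\bibitem[Got]{Gotzmann}
G.~Gotzmann.
\newblock Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes.
\newblock {\em Math. Z.}, 158:61--70, 1978.

\bibitem[Her]{Hering}
M.~Hering.
\newblock Multigraded regularity and the Koszul property.
\newblock arXiv:0712.2251, 2007.

\bibitem[Ill]{Ill1}
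L.~Illusie.
\newblock {\em Complexe cotangent et d\'eformations. I}.
\newblock Lecture Notes in Mathematics, Vol. 239. Springer-Verlag, Berlin, 1971.

\bibitem[Mum]{Mum}
D.~Mumford.
\newblock {\em Lectures on curves on an algebraic surface}.
\newblock Annals of Mathematics Studies, No. 59. Princeton University Press, 1966.

\bibitem[Pri1]{dmsch}
J.~P. Pridham.
\newblock Derived moduli of schemes and sheaves.
\newblock {\em J. K-Theory}, 10(1):41--85, 2012.

\bibitem[Pri2]{cdm}
J.~P. Pridham.
\newblock Constructing derived moduli stacks.
\newblock arXiv:1101.3300, 2011.

\bibitem[Tur]{Turner}
J.~M. Turner.
\newblock On simplicial commutative algebras with finite Andr\'e--Quillen homology.
\newblock arXiv:math/0307113, 2003.

\end{thebibliography}

\end{document}
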